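\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
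\newcommand{\Frac}{\operatorname{Frac}}

\title{Strong generation for schemes over valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the valuation rings $V$ for which the bounded derived category of coherent sheaves on every separated $V$-scheme of finite presentation has a strong generator. The criterion is that each non-maximal prime of $V$ is idempotent and has a residue field with separable completion. Thus the generation theorems of Rouquier, Neeman and Aoki hold for singular schemes over the integers of $\mathbb{C}_p$, but fail over every discrete valuation ring of rank two. We give the corresponding criterion for classical generators, and show that over any Pr\"ufer domain a strong generator exists after a finite extension of the fraction field. We also obtain strong generators for affine formal models over perfect non-archimedean fields.
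\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An object $G$ of a triangulated category $\mathcal{T}$ is a \emph{classical generator} if every object can be assembled from $G$ by shifts, finite sums, summands and cones. It is a \emph{strong generator} if the number of cones needed is bounded independently of the object; see \S\ref{sec:generation}. Bondal and Van den Bergh introduced strong generators in order to represent cohomological functors, and constructed them on smooth varieties \cite{BVdB}.

Since then it has been a basic problem to decide for which schemes $X$ the category $\Db(X)$ has a strong generator. Rouquier treated separated schemes of finite type over a perfect field \cite[Theorem 7.38]{Rou}, and Iyengar and Takahashi treated large classes of equicharacteristic rings \cite{IT16}. Neeman reached mixed characteristic by means of alterations \cite{Nee}. Aoki then used descent along h covers to cover all separated quasi-excellent Noetherian schemes of finite dimension \cite{Aok}.

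These theorems concern Noetherian schemes, whereas $\Db(X)$ makes sense as soon as $\mathcal{O}_X$ is coherent. The main non-Noetherian examples in geometry are the schemes of finite presentation over a valuation ring, such as integral models of varieties over $\mathbb{C}_p$. The best result we know for coherent schemes is due to Stevenson \cite{Ste}, who corrects and builds on \cite{Nee}: the perfect complexes on a quasi-compact separated coherent scheme have a strong generator exactly when the scheme has finite weak global dimension. This is the nonsingular case, in which every object of $\Db(X)$ is perfect. For singular schemes over a non-Noetherian valuation ring the problem has, to our knowledge, remained open. The purpose of this paper is to solve it.

\subsection{Generation over valuation rings}

Let $\p$ be a non-maximal prime of a valuation ring $V$. Then $V/\p$ defines a nontrivial valuation on the residue field $\kappa(\p)$. We call $\p$ \emph{good} if $\p=\p^2$ and the completion of $\kappa(\p)$ for this valuation is a separable extension of $\kappa(\p)$.

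\begin{introthm}[see Theorem \ref{thm:valuation}]\label{intro:strong}
For a valuation ring $V$, the following are equivalent:
\begin{enumerate}
\item $\Db(X)$ has a strong generator for every separated $V$-scheme $X$ of finite presentation,
\item $\Db(B)$ has a strong generator for every $V$-algebra $B$ that is finitely presented as a module,
\item every non-maximal prime of $V$ is good.
\end{enumerate}
\end{introthm}

There is no restriction on the rank of $V$, and $X$ need not be flat or reduced. For a Noetherian valuation ring, (3) says that $V$ is excellent, and the implication (3)$\Rightarrow$(1) is contained in \cite{Nee}. Condition (3) holds for every valuation ring of an algebraically closed field. It also holds in rank one when the fraction field is complete or has characteristic zero. It fails whenever the value group is $\mathbb{Z}^2$ with the lexicographic order.

For classical generators the same condition is needed at fewer primes. A \emph{limit prime} is one that equals the intersection of the primes strictly containing it. The maximal ideal is not a limit prime, and in finite rank there are none.

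\begin{introthm}[see Theorem \ref{thm:valuation}]\label{intro:classical}
For a valuation ring $V$, the category $\Db(X)$ has a classical generator for every separated $V$-scheme $X$ of finite presentation if and only if every limit prime of $V$ is good.
\end{introthm}

Over Noetherian rings, classical generation is tied to openness of regular loci \cite{IT19}. Theorem \ref{intro:classical} should accordingly be compared with Lyu's recent criterion for openness of regular loci over a valuation ring \cite[\S1.2]{Lyu}. That criterion also involves non-idempotent primes and purely inseparable extensions of residue fields.

The Noetherian proofs pass to integral closed subschemes or to regular covers. The difficulty with this is already visible for $R=\mathcal{O}_{\mathbb{C}_p}/p$: the nilradical is not nilpotent, and $R_{\mathrm{red}}$ is not a coherent $R$-module. We use two ingredients instead.
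\begin{itemize}
\item A local-to-global principle for coherent rings (Proposition \ref{prop:local-global}). It reduces strong generation to a statement about one finitely generated ideal inside each prime, and requires no chain condition or bound on the Krull dimension.
\item A lifting argument (Proposition \ref{prop:separable}). Roughly, if $S$ is smooth over $V$ and $b\in V$, then $S/b$-modules can be built from $S/b$ in a bounded number of steps, provided that one works in the derived category of $S/b^2$. Idempotence of the primes of $V$ leaves room for this square.
\end{itemize}

\subsection{Ramified base change}

The obstructions in Theorem \ref{intro:strong} can be removed, for any given scheme, by a finite extension of the fraction field. This holds over an arbitrary Pr\"ufer domain $A$. For an algebraic extension $L$ of $\Frac A$, let $A_L$ be the integral closure of $A$ in $L$.

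\begin{introthm}[see Theorem \ref{thm:prufer}]
Let $A$ be a Pr\"ufer domain with fraction field $K$, and $X$ a separated $A$-scheme of finite presentation. There are a finite extension $L_0/K$, a coherent sheaf $G$ on $X_{A_{L_0}}$ and an integer $n$ such that
\[
\Db(X_{A_L})=\langle G_{A_L}\rangle_n\qquad\text{for all fields } L_0\subseteq L\subseteq\overline{K}.
\]
\end{introthm}

In particular, separated schemes of finite presentation over the ring of all algebraic integers have strong generators.

\subsection{Applications to formal models}

The local-to-global principle also applies to the coordinate rings of formal models in rigid geometry.

\begin{introthm}[see Theorem \ref{thm:formal}]
Let $K$ be a perfect field, complete for a valuation of rank one with valuation ring $V$. If $R$ is a $V$-algebra topologically of finite presentation, then $\Db(R)$ has a strong generator.
\end{introthm}

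This covers all complete non-archimedean fields of characteristic zero and all perfectoid fields.

\subsection{Notation}

Rings are commutative, and fields count as valuation rings. A \emph{coherent scheme} is a quasi-compact separated scheme whose affine opens are spectra of coherent rings. For a coherent scheme $X$ and a coherent ring $R$ we write
\begin{enumerate}
\item $\Dqc(X)$ for the derived category of complexes with quasi-coherent cohomology,
\item $\Db(X)$ for the subcategory where the cohomology is bounded and finitely presented,
\item $D(R)$ and $\Db(R)$ for these categories when $X=\operatorname{Spec}R$,
\item $\md R$ for the abelian category of finitely presented $R$-modules.
\end{enumerate}
A prime ideal and its image in a quotient ring are denoted by the same letter.

\section{Preliminaries}

We collect the facts about generation, coherent rings and valuation rings that will be needed.

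\subsection{Generation}\label{sec:generation}

We follow \cite{BVdB}. For an object $G$ of a triangulated category, $\langle G\rangle_1$ consists of the summands of finite sums of shifts of $G$. Inductively, $\langle G\rangle_{n+1}$ consists of the summands of extensions of an object of $\langle G\rangle_1$ by an object of $\langle G\rangle_n$. The object $G$ is a \textbf{classical generator} if the $\langle G\rangle_n$ exhaust the category, and a \textbf{strong generator} if one of them does.

An extension of objects of $\langle G\rangle_m$ and $\langle G\rangle_n$ lies in $\langle G\rangle_{m+n}$. Hence $G\in\langle H\rangle_m$ implies $\langle G\rangle_n\subseteq\langle H\rangle_{mn}$. At the cost of increasing $n$, we may therefore always replace $G\in\Db(X)$ by the sum of its cohomology sheaves.

We need the following special case of Neeman's theorem on open immersions, which has no Noetherian hypothesis.

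\begin{theorem}[{\cite[Theorem 6.2]{Nee}}]\label{thm:neeman}
Let $j\colon U\to X$ be an open immersion of quasi-compact separated schemes. There are a perfect complex $P$ on $X$, a set $\Lambda$ and an integer $N$ with $Rj_*\mathcal{O}_U\in\langle P^{\oplus\Lambda}\rangle_N$.
\end{theorem}

\subsection{Coherent rings}

Over a Pr\"ufer domain $A$, torsion-free modules are flat and finitely presented algebras are coherent \cite[Corollary 7.3.4]{Gla}. A flat $A$-algebra of finite type is finitely presented \cite[Tag 053G]{Sta}.

\begin{lemma}\label{lem:hom-flat}
Let $X$ be a coherent scheme over a ring $A$, and $F$ a flat $A$-module. For $E,M\in\Db(X)$, the natural map $\Hom(E,M)\otimes_AF\to\Hom(E,M\otimes_AF)$ is bijective.
\end{lemma}

\begin{proof}
By Mayer--Vietoris we may assume that $X$ is affine. Represent $E$ by a bounded above complex of finite free modules and $M$ by a bounded complex. Then $\Hom^\bullet(E,M)\otimes_AF=\Hom^\bullet(E,M\otimes_AF)$, and we take cohomology.
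\end{proof}

For $M\in\md R$, let $\Omega^iM$ be the $i$th syzygy in a resolution by finite free modules.

\begin{lemma}\label{lem:annihilator}
Let $R$ be coherent, $M\in\md R$ and $d\geq1$.
\begin{enumerate}
\item An element $s\in R$ kills $\Tor^R_d(M,-)$ if and only if $s\cdot\id_{\Omega^{d-1}M}$ factors through a finite free module. In this case $s$ kills $\Tor^R_i(M,-)$ and $\Ext_R^i(M,-)$ for all $i\geq d$.
\item If $\Sigma\subseteq R$ is multiplicative and $\Sigma^{-1}M$ has projective dimension less than $d$ over $\Sigma^{-1}R$, then some $s\in\Sigma$ has these properties.
\end{enumerate}
\end{lemma}

\begin{proof}
By dimension shifting we may take $d=1$. Choose a finite free presentation $F_1\to F_0\to M\to0$, and let $N$ be the cokernel of $F_0^*\to F_1^*$. Then
\[
\Tor_1^R(M,N)\cong\operatorname{coker}\bigl(M^*\otimes_RM\to\Hom_R(M,M)\bigr).
\]
The right side is the module of endomorphisms modulo those factoring through a finite free module. This gives the forward implication in (1), and the remaining assertions of (1) are clear. In (2) the displayed module vanishes after inverting $\Sigma$, so some $s\in\Sigma$ kills the class of $\id_M$.
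\end{proof}

\subsection{Valuation rings}

Let $\p$ be a prime of a valuation ring $V$. Each element outside $\p$ divides each element of $\p$, and $\p V_\p=\p$. Any $\pi\in\p\setminus\p^2$ generates $\p V_\p$. If $\p=\p^2$, then $\p$ is the directed union of the ideals $b^2V$ with $b\in\p$. If $\p$ is not a limit prime, then $V_\p=V[1/s]$ for some $s\notin\p$.

\begin{construction}\label{con:extension}
Put $O=V/\p$ and $k=\kappa(\p)$. Let $k'/k$ be a finite purely inseparable extension, of degree $q$. The integral closure $O'=\{x\in k'\mid x^q\in O\}$ of $O$ in $k'$ is a valuation ring. We construct rings $V\subseteq B\subseteq W$. If $k'=k$, both are $V$.

Otherwise let $p$ be the characteristic of $k$. Write $k'=k(\alpha_1,\dots,\alpha_r)$ as a tower of extensions of degree $p$. After scaling the $\alpha_i$ in turn, we have $\alpha_i^p=g_i(\alpha_1,\dots,\alpha_{i-1})$ for polynomials $g_i$ over $V$. Set
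\[
B=V[x_1,\dots,x_r]/(x_1^p-g_1,\dots,x_r^p-g_r).
\]
The monomials of degree less than $p$ in each variable form a $V$-basis of $B$, and $B/\p B=O[\alpha_1,\dots,\alpha_r]$. Since $B$ is obtained by successively adjoining roots of monic polynomials, $\Hom_V(B,V)\cong B$ as $B$-modules.

The ring $B_\p$ is local, with maximal ideal $\p B_\p=\p B$ and residue field $k'$. Dividing by a coordinate of least valuation shows that each nonzero element of $B_\p$ is a unit times a nonzero element of $V_\p$. So $B_\p$ is a valuation ring.

Let $W\subseteq B_\p$ be the preimage of $O'$. This is a valuation ring containing $B$, and $W_\p=B_\p$. It is integral over $V$, because $w^q\in V+\p B$ for $w\in W$. Moreover
\[
W\otimes_Vk=k',\qquad W/B\cong O'/O[\alpha_1,\dots,\alpha_r].
\]
\end{construction}

\begin{lemma}\label{lem:completion}
Suppose that $\p$ is not maximal. The completion $\widehat{k}$ is separable over $k$ if and only if, for every $k'$ as in Construction \ref{con:extension}, there is $c\in V\setminus\p$ with $cW\subseteq B$.
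\end{lemma}

\begin{proof}
Separability means that the local Artinian ring $\widehat{k}\otimes_kk'$ is a field for every $k'$. Fix $k'$. As $c$ ranges over $V\setminus\p$, the sets $cO'$ form a basis at $0$ for the valuation topology on $k'$. The sets $cO[\alpha_1,\dots,\alpha_r]$ form a basis at $0$ for the product topology on $k'\cong k^{\oplus q}$. So $cW\subseteq B$ for some $c$ exactly when these topologies agree.

If they agree, then $\widehat{k}\otimes_kk'$ is the completion of the valued field $k'$, and is a field. Conversely, if $\widehat{k}\otimes_kk'$ is a field, it embeds in the completion of $k'$. A finite-dimensional Hausdorff topological vector space over $\widehat{k}$ has the product topology \cite[VI, \S5, no.~2, Proposition 4]{Bou}. Restricting to $k'$, the two topologies agree.
\end{proof}

\section{Generation up to a scalar}

In this section we develop the formal part of the argument, for arbitrary coherent schemes. The idea is to ask only that a multiple of the identity of an object factor through $\langle G\rangle_n$.

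\begin{definition}
Let $X$ be a coherent scheme, $G\in\Db(X)$, $s\in\Gamma(X,\mathcal{O}_X)$ and $n\geq1$. We write $[G]^s_n$ for the class of $M\in\Dqc(X)$ with the following property: for every morphism $u\colon E\to M$ with $E\in\Db(X)$, the morphism $su$ factors through an object of $\langle G\rangle_n$.
\end{definition}

This class is closed under shifts and finite sums. It grows when we add a summand to $G$, increase $n$, or replace $s$ by a multiple. An object $M\in\Db(X)$ lies in $[G]^s_n$ exactly when $s\cdot\id_M$ factors through an object of $\langle G\rangle_n$, and the elements $s$ for which this holds form an ideal. In particular,
\begin{equation}\label{eq:scalar-one}
[G]^1_n\cap\Db(X)=\langle G\rangle_n.
\end{equation}

Part (2) of the next lemma is a version with scalars of the factorization argument in \cite[\S2.2]{BVdB}.

\begin{lemma}\label{lem:calculus}
The following hold.
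\begin{enumerate}
\item If $t\cdot\id_M$ factors through an object of $[G]^s_n$, then $M\in[G]^{st}_n$.
\item If $M'\to M\to M''\to M'[1]$ is a distinguished triangle with $M'\in[G]^s_m$ and $M''\in[G]^t_n$, then $M\in[G]^{st}_{m+n}$.
\item If $H\in[G]^s_m$, then $\langle H\rangle_n\subseteq[G]^{s^n}_{mn}$.
\item If $X$ is an $A$-scheme and $F$ is a flat $A$-module, then $G\otimes_AF\in[G]^1_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. For (2), write $i\colon M'\to M$ for the first map, and let $u\colon E\to M$ with $E\in\Db(X)$. The composite of $tu$ with $M\to M''$ factors through a morphism $E\to Y''$ with $Y''\in\langle G\rangle_n$. Complete the latter to a triangle $E'\xrightarrow{\varepsilon}E\to Y''$. Then $tu\varepsilon=iu'$ for some $u'\colon E'\to M'$. As $E'\in\Db(X)$, we have $su'=\psi\varphi$ with $\varphi\colon E'\to Y'$ and $Y'\in\langle G\rangle_m$.

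Let $Y$ be the cone of $(\varepsilon,-\varphi)\colon E'\to E\oplus Y'$. The morphism $(stu,i\psi)\colon E\oplus Y'\to M$ vanishes on $E'$, so $stu$ factors through $Y$. The octahedral axiom gives a triangle $Y'\to Y\to Y''$, whence $Y\in\langle G\rangle_{m+n}$.

Part (3) follows from (1) and (2) by induction. For (4), Lemma \ref{lem:hom-flat} shows that any morphism $E\to G\otimes_AF$ factors through a finite sum of copies of $G$.
\end{proof}

\subsection{Zariski and flat descent}

For Noetherian schemes, Zariski descent of strong generation is \cite[Theorem D]{Lan}. As in \cite[Lemma 3.4]{Aok} and \cite[\S5]{DLM}, we control the pushforward from an open set by letting Theorem \ref{thm:neeman} act through the tensor product.

\begin{proposition}\label{prop:zariski}
Let $X$ be a coherent scheme. If $\Db(U)$ has a strong (respectively, classical) generator for every affine open $U\subseteq X$, then so does $\Db(X)$.
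\end{proposition}

\begin{proof}
Fix a cover by $r$ affine opens, and let $j\colon U\to X$ be one of the $2^r-1$ intersections of its members. Choose a generator $H$ of $\Db(U)$ that is a sheaf. It extends to a finitely presented sheaf $\widetilde{H}$ on $X$ \cite[Tag 01PD]{Sta}. Take $P$, $\Lambda$ and $N$ as in Theorem \ref{thm:neeman}, and put $G_U=P\otimes^L\widetilde{H}\in\Db(X)$. By the projection formula and Lemma \ref{lem:calculus}(3) and (4),
\[
Rj_*H\cong Rj_*\mathcal{O}_U\otimes^L\widetilde{H}\in\langle G_U^{\oplus\Lambda}\rangle_N\subseteq[G_U]^1_N.
\]
Let $G$ be the sum of the $G_U$, and choose one $N$ that works for all $U$.

Given $M\in\Db(X)$, choose $n$ with $j^*M\in\langle H\rangle_n$ for each $U$. Then $Rj_*j^*M\in[G]^1_{Nn}$. The Mayer--Vietoris triangles exhibit $M$ as an iterated extension of shifts of these $2^r-1$ objects. So $M\in\langle G\rangle_{2^rNn}$ by Lemma \ref{lem:calculus}(2) and \eqref{eq:scalar-one}. If the generators $H$ are strong, $n$ can be chosen independently of $M$.
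\end{proof}

\begin{lemma}\label{lem:flat}
Let $X$ be a coherent $A$-scheme and $A\to A'$ a flat map such that $X_{A'}$ is coherent. Let $G,M\in\Db(X)$ and $t\in\Gamma(X,\mathcal{O}_X)$, and suppose that $M_{A'}\in[G_{A'}]^t_n$ on $X_{A'}$. Then the ideal $\mathfrak{b}=\{a\in A\mid M\in[G]^{at}_n\}$ satisfies $\mathfrak{b}A'=A'$.
\end{lemma}

\begin{proof}
Pushing forward to $X$, multiplication by $t$ on $M\otimes_AA'$ factors through an object of $\langle G\otimes_AA'\rangle_n$. So $M\otimes_AA'\in[G]^t_n$ by Lemma \ref{lem:calculus}. Thus $t\cdot\id_M\otimes1\colon M\to M\otimes_AA'$ is a composite
\[
M\xrightarrow{u}Y\xrightarrow{v}M\otimes_AA',\qquad Y\in\langle G\rangle_n.
\]
By Lemma \ref{lem:hom-flat} we have $v=\sum v_i\otimes a_i$, and $t\cdot\id_M\otimes1=\sum v_iu\otimes a_i$ in $\Hom(M,M)\otimes_AA'$.

Let $Q$ be the quotient of $\Hom(M,M)$ by the morphisms factoring through $\langle G\rangle_n$. The class of $t\cdot\id_M$ spans a copy of $A/\mathfrak{b}$ in $Q$, and we have shown that it vanishes in $Q\otimes_AA'$. Flatness gives $(A/\mathfrak{b})\otimes_AA'=0$.
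\end{proof}

\subsection{A local-to-global principle}

For the rest of the section, $R$ is a coherent ring and $\q$ is a prime of $R$.

\begin{definition}
A class $\mathcal{C}\subseteq D(R)$ is \textbf{uniformly generated at $\q$} if $\mathcal{C}\subseteq[G]^s_n$ for some $G\in\Db(R)$, $s\notin\q$ and $n$. It is \textbf{generated at $\q$} if $\mathcal{C}\subseteq\bigcup_n[G]^{s^n}_n$ for some $G\in\Db(R)$ and $s\notin\q$.

The ring $R$ has \textbf{property (S) at $\q$} if there is a finitely generated ideal $I\subseteq\q$ such that $\md(R/I)$, viewed in $D(R)$, is uniformly generated at $\q$. \textbf{Property (C) at $\q$} is defined in the same way, without the word `uniformly'.
\end{definition}

Lemma \ref{lem:calculus} gives two rules, valid for both notions of generation at $\q$, which we use freely. First, if two terms in a family of distinguished triangles range over classes generated at $\q$, then so does the third. Second, $\mathcal{C}$ is generated at $\q$ if, for a fixed $t\notin\q$, the maps $t\cdot\id_M$ with $M\in\mathcal{C}$ factor through members of a class generated at $\q$. For example, the modules killed by a fixed $t\notin\q$ are uniformly generated at $\q$.

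If $J\subseteq\q$ is finitely generated and $R/J$ has (S) at $\q$, then so does $R$, by restriction of scalars.

\begin{lemma}\label{lem:radical}
Let $I$ and $I'$ be finitely generated ideals with $IR_\q\subseteq\sqrt{I'R_\q}$. If $\md(R/I)$ is generated, or uniformly generated, at $\q$, then so is $\md(R/I')$.
\end{lemma}

\begin{proof}
Choose $e$ and $t\notin\q$ with $tI^e\subseteq I'$. For $M\in\md(R/I')$, the quotients $I^jM/I^{j+1}M$ with $0\leq j<e$ lie in $\md(R/I)$ by coherence, and $I^eM$ is killed by $t$.
\end{proof}

The next result replaces the induction on Krull dimension by which Iyengar and Takahashi pass from cohomology annihilators to strong generators \cite{IT16}.

\begin{proposition}\label{prop:local-global}
If $R$ has \textup{(S)} at every prime, then $\Db(R)$ has a strong generator. If $R$ has \textup{(C)} at every prime, then $\Db(R)$ has a classical generator.
\end{proposition}

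\begin{proof}
Assume (S). Let $\mathfrak{a}$ be the set of $s\in R$ such that $\Db(R)\subseteq[G]^s_n$ for some $G$ and $n$. Taking sums of generators shows that $\mathfrak{a}$ is an ideal. By \eqref{eq:scalar-one} it suffices to prove $\mathfrak{a}=R$.

Suppose not, and let $\q$ be a prime minimal over $\mathfrak{a}$. Let $I\subseteq\q$ be given by (S). Since $\q R_\q=\sqrt{\mathfrak{a}R_\q}$, there are $c_1,\dots,c_r\in\mathfrak{a}$ with $IR_\q\subseteq\sqrt{(c_1,\dots,c_r)R_\q}$. Put $\mathcal{C}_i=\md(R/(c_1,\dots,c_i))$. We show by descending induction that each $\mathcal{C}_i$ is uniformly generated at $\q$. For $i=r$ this is Lemma \ref{lem:radical}.

Assume the claim for $\mathcal{C}_i$, and let $M$ range over $\mathcal{C}_{i-1}$. The cone $Z$ of $c_i\colon M\to M$ has two cohomology modules, both in $\mathcal{C}_i$. So these cones are uniformly generated at $\q$. Since $c_i\in\mathfrak{a}$, we can write $c_i\cdot\id_M$ as a composite $M\xrightarrow{u}Y\xrightarrow{v}M$ with $Y\in\langle G\rangle_n$, where $G$ and $n$ do not depend on $M$. Define $N$ by the triangle
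\[
N\to M\oplus Y\xrightarrow{(c_i,-v)}M\to N[1].
\]
The morphism $(\id,u)\colon M\to M\oplus Y$ lifts to $N$, so $M$ is a summand of $N$. The octahedral axiom gives a triangle $Z[-1]\to N\to Y$. Hence $\mathcal{C}_{i-1}$ is uniformly generated at $\q$.

Thus $\mathcal{C}_0=\md R$ is uniformly generated at $\q$. Every object of $\Db(R)$ is represented by a bounded complex of finitely presented modules. Such a complex is an extension of two complexes with zero differential, formed from its cycles and its boundaries. So $\Db(R)$ is uniformly generated at $\q$. This says that $\mathfrak{a}\not\subseteq\q$, a contradiction.

Under (C), let $\mathfrak{a}$ instead consist of the $s$ such that $\Db(R)\subseteq\bigcup_n[G]^{s^n}_n$ for some $G$. It is an ideal by the binomial theorem, and $1\in\mathfrak{a}$ gives a classical generator. The argument above applies with one change. In the induction step it is $c_i^n\cdot\id_M$ that factors through $\langle G\rangle_n$, with $n$ depending on $M$, so we use the cone of $c_i^n$. That cone lies in $\langle Z\rangle_n$. By Lemma \ref{lem:calculus}(3), these cones still form a class generated at $\q$.
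\end{proof}

We close the section with two tools for verifying (S). The first is descent along maps that are finite free up to a scalar.

\begin{lemma}\label{lem:almost-finite}
Let $R\to R'$ be an integral map of coherent rings, with exactly one prime $\q'$ over $\q$. Suppose that for some $c\in R\setminus\q$,
\begin{enumerate}
\item $c\cdot\id_{R'}$ factors $R$-linearly through a finite free $R$-module, and
\item there is an $R$-linear map $R'\to R$ sending $1$ to $c$.
\end{enumerate}
If $R'$ has \textup{(S)} at $\q'$, then $R$ has \textup{(S)} at $\q$.
\end{lemma}

\begin{proof}
The ring $R'\otimes_RR_\q$ is local, so it equals $R'_{\q'}$, and its maximal ideal is $\sqrt{\q R'_{\q'}}$. By Lemma \ref{lem:radical} there is a finitely generated ideal $I\subseteq\q$ with $\md(R'/IR')\subseteq[H]^t_n$ over $R'$, for some $H\in\md R'$ and $t\notin\q'$. As $t$ is a unit in $R'\otimes_RR_\q$, it divides an element of $R\setminus\q$. We may therefore assume $t\in R\setminus\q$.

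Choose a presentation $F'_1\xrightarrow{\varphi}F'_0\to H\to0$ by finite free $R'$-modules. By (1) there are finite free $R$-modules $F_i$ and $R$-linear maps $\mu_i\colon F'_i\to F_i$ and $\iota_i\colon F_i\to F'_i$ with $\iota_i\mu_i=c$. Put $\psi=\mu_0\varphi\iota_1$ and $G=\operatorname{coker}\psi\in\md R$. The identities
\[
c\mu_0\varphi=\psi\mu_1,\qquad\iota_0\psi=c\varphi\iota_1
\]
show that $c\mu_0$ and $\iota_0$ induce maps $H\to G\to H$. Their composite is $c^2$, so $H\in[G]^{c^2}_1$ over $R$.

Let $M\in\md(R/I)$. Then $M\otimes_RR'\in\md(R'/IR')$, so multiplication by $t$ on this module factors through $\langle H\rangle_n$. By (2), $c\cdot\id_M$ factors through $M\otimes_RR'$. Lemma \ref{lem:calculus} now gives $M\in[G]^{tc^{2n+1}}_n$.
\end{proof}

\begin{lemma}\label{lem:induced}
Let $I\subseteq\q$ be finitely generated, and put $C=R/I$. Let $S\to C$ be a map from a coherent ring, and let $\mathcal{N}\subseteq\md S$. Suppose there are $d\geq1$ and $s\in S$, with image outside $\q$, such that
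\[
s\Tor^S_d(N,-)=0\quad\text{and}\quad s\Tor^S_i(N,C)=0\qquad\text{for all }N\in\mathcal{N},\ i\geq1.
\]
Then the modules $N\otimes_SC$ with $N\in\mathcal{N}$ are uniformly generated at $\q$.
\end{lemma}

\begin{proof}
Resolve each $N$ by finite free $S$-modules $F_i$. By Lemma \ref{lem:annihilator}, multiplication by $s$ on $\Omega^{d-1}N\otimes_SC$ factors through a finite free $C$-module. So these modules are uniformly generated at $\q$. In the exact sequence
\[
0\to\Tor^S_{i+1}(N,C)\to\Omega^{i+1}N\otimes_SC\to F_i\otimes_SC\to\Omega^iN\otimes_SC\to0,
\]
the first term is killed by $s$ and the third lies in $\langle C\rangle_1$. The claim follows by descending induction on $i$.
\end{proof}

\section{Lifting to smooth algebras}

We now verify (S) over a Pr\"ufer domain $A$ at primes with separable residue field extension. The first step extracts a uniform annihilator from a resolution of the diagonal. For Noetherian rings this method is used in \cite{IT21}.

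\begin{lemma}\label{lem:diagonal}
Let $S$ be a flat finitely presented $A$-algebra that is smooth at a prime $\q$. There are $s\in S\setminus\q$ and $d\geq1$ such that $s\Tor^S_d(N,-)=0$ for every $S$-module $N$ that is flat over $A$.
\end{lemma}

\begin{proof}
The ring $S^e=S\otimes_AS$ is coherent and $S\in\md S^e$. Choose $g\notin\q$ with $S_g$ smooth. The diagonal of a smooth morphism is a regular immersion, so $S_g$ has finite projective dimension over $S_g\otimes_AS_g$. By Lemma \ref{lem:annihilator}, there are $d$ and $m$ such that $g^m\otimes g^m$ kills $\Tor^{S^e}_d(S,-)$.

Let $F_\bullet\to S$ be a resolution by finite free $S^e$-modules. The augmented complex is exact, bounded above, and flat over the right-hand copy of $S$. So $F_\bullet\otimes_SN$ is a resolution of $N$. Its terms are sums of copies of $S\otimes_AN$, which is flat over the left-hand copy of $S$. Hence
\[
\Tor^S_d(N',N)\cong\Tor^{S^e}_d(S,N'\otimes_AN)
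\]
for every $S$-module $N'$, and $s=g^{2m}$ has the required property.
\end{proof}

The second step is the heart of the paper. It is related to the weak lifting of Auslander, Ding and Solberg \cite{ADS}, in which a module over $S/b$ is realized as a summand of the reduction of a module without $b$-torsion.

\begin{proposition}\label{prop:separable}
Let $R$ be a finitely presented $A$-algebra, and $\q$ a prime of $R$ lying over $\p\subseteq A$. If $\p A_\p$ is idempotent and $\kappa(\q)/\kappa(\p)$ is separable, then $R$ has \textup{(S)} at $\q$.
\end{proposition}

\begin{proof}
Write $R=P/J$, with $P$ a polynomial ring over $A$ in finitely many variables and $J$ finitely generated. View $\q$ as a prime of $P$. Choose $f_1,\dots,f_r\in\q$ that give a regular system of parameters of the regular local ring $P_\q/\p P_\q$. By separability, the $df_i$ are linearly independent in $\Omega_{P/A}\otimes\kappa(\q)$. So $P/(f_1,\dots,f_r)$ is smooth over $A$ at $\q$.

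Let $S$ be the quotient of $P/(f_1,\dots,f_r)$ by its $A$-torsion. It is flat over $A$, hence finitely presented, and it agrees with $P/(f_1,\dots,f_r)$ near $\q$. The maximal ideal of $S_\q$ is $\p S_\q$. By idempotence this is the directed union of the ideals $b^2S_\q$ with $b\in\p$. Since $J\subseteq\q$ is finitely generated, there are $b\in\p$ and $t\in P\setminus\q$ with
\begin{equation}\label{eq:square}
tJS\subseteq b^2S.
\end{equation}
Put $C=S/(JS+bS)$. This is the quotient of $R$ by a finitely generated ideal contained in $\q$. We show that $\md C$ is uniformly generated at $\q$.

Let $\mathcal{N}$ be the class of $A$-flat modules in $\md S$. For $N\in\mathcal{N}$ and $i\geq1$ we have $\Tor^S_i(N,S/bS)=0$, because $b$ is either zero or a nonzerodivisor on both $S$ and $N$. The kernel of $S/bS\to C$ is killed by $t$, so $t$ kills $\Tor^S_i(N,C)$ for $i\geq1$. By Lemmas \ref{lem:diagonal} and \ref{lem:induced}, the modules $N\otimes_SC$ with $N\in\mathcal{N}$ are uniformly generated at $\q$.

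Now let $M\in\md C$, and choose an exact sequence $0\to N\to F\to M\to0$ with $F$ a finite free $S$-module. Then $N\in\mathcal{N}$, and $N$ contains both $JF$ and $bF$. Consider the following complexes of $R$-modules, in degrees $-1$ and $0$:
\[
M'=[\,N/JF\to F/JF\,],\qquad Y=[\,N\otimes_SC\to F\otimes_SC\,].
\]
As $M$ varies, the complexes $Y$ are uniformly generated at $\q$. Both complexes map naturally to $M$, and $M'\to M$ is a quasi-isomorphism. By \eqref{eq:square},
\[
tJF\subseteq b^2F\subseteq bN.
\]
So multiplication by $t$ on $N$ and on $F$ induces a map of complexes $M'\to Y$. Its composite with $Y\to M$ is $t$ times the quasi-isomorphism $M'\to M$. Thus $t\cdot\id_M$ factors through $Y$ in $D(R)$, which completes the proof.
\end{proof}

\begin{theorem}\label{thm:prufer}
Let $A$ be a Pr\"ufer domain with fraction field $K$, and $X$ a separated $A$-scheme of finite presentation.
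\begin{enumerate}
\item If $\p A_\p$ is idempotent and $\kappa(\p)$ is perfect for every prime $\p$ of $A$, then $\Db(X)$ has a strong generator.
\item In general, there are a finite extension $L_0/K$, a coherent sheaf $G$ on $X_{A_{L_0}}$ and an integer $n$ such that $\Db(X_{A_L})=\langle G_{A_L}\rangle_n$ whenever $L_0\subseteq L\subseteq\overline{K}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions \ref{prop:separable}, \ref{prop:local-global} and \ref{prop:zariski}.

For (2), recall that each $A_L$ is a Pr\"ufer domain. The local rings of $\overline{A}=A_{\overline{K}}$ are valuation rings of $\overline{K}$. Their residue fields are algebraically closed, and their maximal ideals are idempotent because square roots exist. By (1), $\Db(X_{\overline{A}})=\langle\overline{G}\rangle_n$ for some coherent sheaf $\overline{G}$ and some $n$. As $\overline{A}$ is the directed union of the $A_{L_0}$ with $L_0/K$ finite, $\overline{G}$ descends to a finitely presented sheaf $G$ on some $X_{A_{L_0}}$.

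For $L\supseteq L_0$, the extension $A_L\subseteq\overline{A}$ is torsion-free and integral, hence faithfully flat. Lemma \ref{lem:flat}, with $t=1$, shows that every object of $\Db(X_{A_L})$ lies in $\langle G_{A_L}\rangle_n$.
\end{proof}

\section{The criterion for valuation rings}

Throughout this section $V$ is a valuation ring with maximal ideal $\m$. We first remove the separability hypothesis from Proposition \ref{prop:separable}. We do so by a purely inseparable extension of the base, a device used over fields by Keller and Van den Bergh (see the introduction of \cite{Nee} for the history).

\begin{proposition}\label{prop:sufficient}
Let $R$ be a finitely presented $V$-algebra, and $\q$ a prime of $R$ lying over $\p\subseteq V$.
\begin{enumerate}
\item If $\p$ is maximal or good, then $R$ has \textup{(S)} at $\q$.
\item If $\p$ is not a limit prime, then $R$ has \textup{(C)} at $\q$.
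\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\p=\m\neq\m^2$, then $\m$ is principal, and we may replace $V$ and $R$ by $V/\m$ and $R/\m R$. So we may assume $\p=\p^2$ in all cases.

The field $\kappa(\q)$ is finitely generated over $k=\kappa(\p)$. Hence there is a finite purely inseparable extension $k'/k$ such that the field $(\kappa(\q)\otimes_kk')_{\mathrm{red}}$ is separable over $k'$ \cite[Tag 030R]{Sta}. Form $V\subseteq B\subseteq W$ as in Construction \ref{con:extension}. There is $c\in V\setminus\p$ with $cW\subseteq B$. This is Lemma \ref{lem:completion} if $\p$ is good, while $W=B$ if $\p$ is maximal.

The ring $R'=R\otimes_VW$ is finitely presented over the valuation ring $W$ and integral over $R$. Its fibre over $\q$ is $\kappa(\q)\otimes_kk'$. So it has exactly one prime $\q'$ over $\q$, and $\kappa(\q')$ is separable over $k'$. The local ring of $W$ under $\q'$ is $B_\p$, whose maximal ideal $\p B_\p$ is idempotent and whose residue field is $k'$. By Proposition \ref{prop:separable}, $R'$ has (S) at $\q'$.

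Multiplication by $c$ on $W$ factors through the finite free $V$-module $B$. Composing $c\colon W\to B$ with the coefficient of $1$ in the monomial basis gives a $V$-linear map $W\to V$ sending $1$ to $c$. After tensoring with $R$, these are the hypotheses of Lemma \ref{lem:almost-finite}. So $R$ has (S) at $\q$.

(2) Write $V_\p=V[1/s]$. By (1), applied to the maximal ideal of $V_\p$, the ring $R_s$ has (S) at $\q R_s$. Clearing denominators, we find a finitely generated ideal $I\subseteq\q$, a module $G\in\md R$ and $t\in R\setminus\q$ with $\md(R_s/IR_s)\subseteq[G_s]^t_n$. Apply Lemma \ref{lem:flat} to $R\to R_s$. It shows that each $M\in\md(R/I)$ lies in $[G]^{s^et}_n$ for some $e$. So $\md(R/I)$ is generated at $\q$.
\end{proof}

For the converse we show that a generator forces a uniform annihilator of cohomology, and then test it on two kinds of finite algebra.

\begin{lemma}\label{lem:obstruction}
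Let $\p$ be a prime of $V$, and $B$ a finitely presented $V$-algebra such that $B\otimes_VV_\p$ is a valuation ring. Suppose either that $\Db(B)$ has a strong generator, or that it has a classical generator and $\p$ is a limit prime. Then there is $c\in V\setminus\p$ such that every $M\in\md B$ satisfies $c\Ext^i_B(M,-)=0$ for $i\gg0$.
\end{lemma}

\begin{proof}
We may assume that the generator $G$ is a module. A finitely presented module over a valuation ring has projective dimension at most one. By Lemma \ref{lem:annihilator}, some $s\in V\setminus\p$ therefore kills $\Ext^i_B(G,-)$ for all $i\geq2$. Induction on $n$ shows that for $M\in\langle G\rangle_n$ and $i\gg0$, the element $s^n$ kills $\Hom(M,N[i])$ for every module $N$.

If $\Db(B)=\langle G\rangle_n$, take $c=s^n$. If $\p$ is a limit prime, choose a prime $\p'\supsetneq\p$ with $s\notin\p'$. Any $c\in\p'\setminus\p$ is then divisible by all powers of $s$.
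\end{proof}

\begin{proposition}\label{prop:necessary}
Let $\p$ be a non-maximal prime of $V$ that is not good. There is a $V$-algebra $B$, finitely presented as a module, such that $\Db(B)$ has no strong generator. If $\p$ is a limit prime, then $\Db(B)$ has no classical generator.
\end{proposition}

\begin{proof}
It suffices to find such a $B$ for which $B\otimes_VV_\p$ is a valuation ring and the conclusion of Lemma \ref{lem:obstruction} fails.

Suppose first that there is $\pi\in\p\setminus\p^2$. Put $B=V/\pi V$, so that $B\otimes_VV_\p=\kappa(\p)$. Given $c\notin\p$, choose $t\in\m\setminus\p$ and put $a=ct$. Then $a^2$ divides $\pi$. The module $M=V/aV$ has the free resolution
\[
\cdots\to B\xrightarrow{a}B\xrightarrow{\pi/a}B\xrightarrow{a}B.
\]
Both $a$ and $\pi/a$ kill $M$, so $\Ext^i_B(M,M)\cong V/ctV$ for every $i\geq0$. This module is not killed by $c$.

Suppose next that the completion of $\kappa(\p)$ is not separable. By Lemma \ref{lem:completion}, there are $B\subseteq W$ as in Construction \ref{con:extension} with $cW\not\subseteq B$ for every $c\in V\setminus\p$. The ring $B_\p$ is a valuation ring. Assume that $c$ is as in Lemma \ref{lem:obstruction}. We show that $cW\subseteq B$, which is a contradiction.

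Let $w\in W$ and $M=B[w]\subseteq W$. This is a finite torsion-free $V$-module, so it is free over $V$ and finitely presented over $B$. Since $B\cong\Hom_V(B,V)$, we have $\Ext^i_B(M,B)\cong\Ext^i_V(M,V)=0$ for $i\geq1$. Dimension shifting in the second variable gives
\[
\Ext^1_B(M,\Omega^1M)\cong\Ext^i_B(M,\Omega^iM)\qquad\text{for all }i\geq1.
\]
So $c$ kills the class of the sequence $0\to\Omega^1M\to B^{\oplus r}\to M\to0$, and $c\cdot\id_M$ factors through $B^{\oplus r}$. In other words, there are $m_j\in M$ and $\varphi_j\in\Hom_B(M,B)$ with $cm=\sum_j\varphi_j(m)m_j$ for all $m\in M$. As $M\subseteq\Frac B$, the map $\varphi_j$ is multiplication by $\varphi_j(1)$. Since $M$ is a ring,
\[
cw=\sum_j\varphi_j(1)wm_j=\sum_j\varphi_j(wm_j)\in B.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:valuation}
For a valuation ring $V$, the following are equivalent:
\begin{enumerate}
\item $\Db(X)$ has a strong generator for every separated $V$-scheme $X$ of finite presentation,
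\item $\Db(B)$ has a strong generator for every $V$-algebra $B$ that is finitely presented as a module,
\item every non-maximal prime of $V$ is good.
\end{enumerate}
The same holds with `classical' in place of `strong' and `limit' in place of `non-maximal'.
\end{theorem}

\begin{proof}
In both versions (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3) is Proposition \ref{prop:necessary}. Assume (3). By Proposition \ref{prop:sufficient}, every finitely presented $V$-algebra has (S), respectively (C), at every prime. Proposition \ref{prop:local-global} gives (1) for affine $X$, and Proposition \ref{prop:zariski} gives it in general.
\end{proof}

\begin{example}
Let $K$ be the fraction field of $V$ and $\Gamma$ its value group.
\begin{enumerate}
\item If $V$ has rank one, the criterion for strong generation says that $\widehat{K}/K$ is separable. It holds when $K$ is complete or has characteristic zero.
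\item If $K$ is algebraically closed, or perfect of positive characteristic, then all primes of $V$ are idempotent and have perfect residue fields. The criterion holds, even when the rank is infinite.
\item If $V$ contains $\mathbb{Q}$, the criterion depends only on $\Gamma$. It says that $\Gamma/\Delta$ has no least positive element for any nonzero convex subgroup $\Delta$. With lexicographic orders, it holds for $\mathbb{Q}\times\mathbb{Z}$ and fails for $\mathbb{Z}\times\mathbb{Q}$.
\end{enumerate}
\end{example}

\begin{example}
Let $V=\mathbb{C}[[t]]+u\,\mathbb{C}((t))[[u]]$, which has value group $\mathbb{Z}^2$, and let $B=V/uV$. This is a coherent local ring of Krull dimension one, and $B_{\mathrm{red}}=\mathbb{C}[[t]]$ is excellent. By Theorem \ref{thm:valuation}, $\Db(B)$ has a classical generator. By the proof of Proposition \ref{prop:necessary}, it has no strong generator. Quotients of the same shape, at a limit prime, appear in \cite[\S3]{Lyu} as rings whose reduced locus is not open.
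\end{example}

\section{Applications to formal models}

Let $K$ be a field complete for a valuation of rank one, with valuation ring $V$, maximal ideal $\m$ and residue field $k$. Fix $0\neq\varpi\in\m$. A $V$-algebra is \textbf{topologically of finite presentation} if it is the quotient of a restricted power series ring $V\langle x_1,\dots,x_m\rangle$ by a finitely generated ideal. Such an algebra is coherent and $\varpi$-adically complete, and any finite module over it that is flat over $V$ is finitely presented \cite[\S7.3]{Bos}.

\begin{lemma}\label{lem:tate}
Let $T=V\langle y_1,\dots,y_d\rangle$. Then $\Tor^T_{d+2}(N,-)=0$ for every $N\in\md T$.
\end{lemma}

\begin{proof}
A maximal ideal $\mathfrak{n}$ of $T$ contains $\varpi$, hence $\m$. Since $T$ is flat over $V$, the ring $T/\m T=k[y_1,\dots,y_d]$ has flat dimension at most one over $T$. So $T/\mathfrak{n}$ has flat dimension at most $d+1$ over $T$. By coherence, $N_{\mathfrak{n}}$ has a minimal resolution by finite free $T_{\mathfrak{n}}$-modules, and this resolution therefore has length at most $d+1$.
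\end{proof}

Points of the special fibre are covered by the previous section. At the remaining points we use a separable Noether normalization, as in \cite{IT16}.

\begin{theorem}\label{thm:formal}
If $K$ is perfect and $R$ is topologically of finite presentation over $V$, then $\Db(R)$ has a strong generator.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:local-global} it suffices to verify (S) at each prime $\q$. Suppose that $\varpi\in\q$. Then $R/\varpi R$ is a finitely presented $V$-algebra and $\q$ lies over $\m$, so Proposition \ref{prop:sufficient}(1) applies. Otherwise $R/\q$ is flat over $V$, so $\q$ is finitely generated. We may then assume that $R$ is a $V$-flat domain and that $\q=0$.

Lift a Noether normalization $k[y_1,\dots,y_d]\hookrightarrow R/\m R$ to a map $T=V\langle y_1,\dots,y_d\rangle\to R$. The kernel of $R/\varpi R\to R/\m R$ consists of nilpotent elements, so $R/\varpi R$ is integral over $T$, and hence finite. By completeness $R$ is finite over $T$. A nonzero element of $T$ is a nonzero scalar times an element outside $\m T$, so $T\to R$ is injective.

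We next arrange that $\Frac R$ is separable over $\Frac T$. This is automatic in characteristic zero. In characteristic $p$, choose a power $q$ of $p$ such that all $q$th powers in $\Frac R$ are separable over $\Frac T$. Since $K$ is perfect, the ring
\[
T'=T^{1/q}=V\langle y_1^{1/q},\dots,y_d^{1/q}\rangle
\]
is finite free over $T$, with a basis containing $1$. The algebra $R'=R\otimes_TT'$ is topologically of finite presentation and has exactly one prime $\q'$ over $0$. The domain $R'/\q'$ is a finite extension of $T'$, and its fraction field is separable over $\Frac T'$ by the choice of $q$. It is flat over $V$, so $\q'$ is finitely generated. By Lemma \ref{lem:almost-finite} with $c=1$, we may replace $T\subseteq R$ by $T'\subseteq R'/\q'$.

Now $R\in\md T$, and $R\otimes_T\Frac T$ is free over $\Frac T$. By Lemma \ref{lem:annihilator}, a nonzero element of $T$ kills $\Tor^T_i(-,R)$ for all $i\geq1$. Lemmas \ref{lem:tate} and \ref{lem:induced} show that the modules $R\otimes_TN$ with $N\in\md T$ are uniformly generated at the prime $0$.

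The kernel of the multiplication map $\mu\colon R\otimes_TR\to R$ is finitely generated. Clearing denominators in the separability idempotent of $\Frac R$ over $\Frac T$, we obtain $e=\sum a_i\otimes b_i\in R\otimes_TR$ that is killed by $\ker\mu$ and has $\mu(e)\neq0$. For $M\in\md R$, the map
\[
M\to R\otimes_TM,\qquad m\mapsto\sum a_i\otimes b_im
\]
is $R$-linear, and its composite with $R\otimes_TM\to M$ is $\mu(e)\cdot\id_M$. Since $M\in\md T$, it follows that $\md R$ is uniformly generated at $0$.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{thm:formal} holds for every imperfect complete field, as its algebraic counterpart does. The proof of Proposition \ref{prop:local-global} is by contradiction, and we make no claim about the number of cones needed in any of our theorems.
\end{remark}

\end{document}
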